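\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,algorithm,algpseudocode,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\setlist[enumerate]{label={\rm(\roman*)},leftmargin=*}

\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Lap}{Lap}
\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb R}
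\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ball}{\mathbb B}
\newcommand{\Nc}{\mathrm N}
\newcommand{\e}{\mathrm e}
\newcommand{\tto}{\rightrightarrows}

\title{Smoothed complexity of multiblock ADMM\\ through a sharp error bound for monotone operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that ADMM has polynomial smoothed complexity. Take any linearly constrained convex or monotone problem with $N$ primal and dual variables, and add Gaussian noise of standard deviation $\sigma$ to its right-hand side and its linear cost. With high probability, if the perturbed problem has a primal--dual solution of norm at most $R$, then classical ADMM and all its graph-based multiblock extensions converge linearly, at a cost of $O(NR^2/\sigma^2)$ iterations per digit of accuracy. No strong convexity, smoothness, polyhedrality, rank condition or constraint qualification is assumed. The dependence on $N$, $R$ and $\sigma$ is optimal, already for linear programs. The proof rests on a sharp quantitative version of the almost everywhere Lipschitz continuity of monotone operators. The graph enters through an explicit constant, which only the complete graph minimizes. For linear, second-order cone and semidefinite programs with all data perturbed, the dependence on $R$ can be removed.
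\end{abstract}

\paragraph{MSC} 47H05 $\cdot$ 47J25 $\cdot$ 68Q87 $\cdot$ 90C22 $\cdot$ 90C25

\section{Introduction}

For $i=1,\dots,n$, let $F_i:\R^{\ell_i}\tto\R^{\ell_i}$ be maximally monotone, $A_i\in\R^{m\times\ell_i}$ and $c_i\in\R^{\ell_i}$, and let $b\in\R^m$. We study the problem
\begin{equation}\tag{P}\label{P}
\text{find }(x_1,\dots,x_n,y)\ \text{ such that }\
\begin{cases}
0\in F_i(x_i)+c_i+A_i^*y,\quad i=1,\dots,n,\\
A_1x_1+\dots+A_nx_n=b,
\end{cases}
\end{equation}
which has $N:=\ell_1+\dots+\ell_n+m$ unknowns. For subdifferentials $F_i=\partial f_i$, it expresses primal--dual optimality in
\[
\min\ \sum_{i=1}^n\big(f_i(x_i)+\langle c_i,x_i\rangle\big)\quad\text{s.t. }\sum_{i=1}^nA_ix_i=b.
\]

The standard solver for $n=2$ is the \emph{Alternating Direction Method of Multipliers (ADMM)} \cite{GM76,GM75}. Its direct extension to more blocks can diverge \cite{CHYY}. Campoy, Lindstrom and L\'opez-Pastor \cite{CLL} recently obtained a family of convergent extensions, indexed by pairs of graphs, by dualizing the splitting methods of Bredies, Chenchene and Naldi \cite{BCN}. Their general guarantee is the usual one for ADMM: the residuals are $o(1/\sqrt k)$, and convergence of the primal iterates requires further hypotheses. In their experiments on random problems, the methods are run to high accuracy and the complete graph is the fastest.

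In practice, ADMM often converges linearly, far faster than this guarantee suggests. Linear convergence is known under error bounds \cite{HSZ,HL}, and locally for semidefinite programs under strict complementarity \cite{KJY}. The constants in those results have no a priori bound, and long slow phases do occur \cite{KY}. Rockafellar \cite{Roc76} pointed out that, by Mignot's differentiability theorem \cite{Mig}, a local error bound holds for almost every translation of a monotone operator. This says nothing about the size of the constant, nor about how long it takes for the linear regime to begin.

\emph{Smoothed analysis}, introduced by Spielman and Teng \cite{ST} for the simplex method, is designed for such situations. An adversary chooses the problem, the data are slightly perturbed at random, and one bounds the cost of solving the perturbed problem. For first-order primal--dual methods, the closest results we know are those of Anagnostides and Sandholm \cite{AS}, on matrix games with a perturbed payoff matrix, and of Xiong \cite{Xio}, on restarted PDHG for a random model of linear programs. Both are specific to polyhedral problems.

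In this paper, we carry out a smoothed analysis for the whole class \eqref{P}. The operators $F_i$ and the matrices $A_i$ are arbitrary and remain fixed. Only $c=(c_1,\dots,c_n)$ and $b$ receive independent Gaussian noise, of standard deviation $\sigma$. Our contributions are the following.
\begin{enumerate}
\item \emph{A sharp error bound.} For any maximally monotone operator $K$ on $\R^N$ and Gaussian $g$, with probability at least $1-\eta$, the inclusion $g\in K(z)$ either has no solution of norm at most $R$ or satisfies an error bound with constant $O(\sqrt NR/(\sigma\eta))$ (Theorem~\ref{thm:lip} and Corollary~\ref{cor:eb}). The order is optimal in all four parameters.

\item \emph{The smoothed complexity of ADMM.} Every method in the family of \cite{CLL}, including classical ADMM, converges linearly on the perturbed problem. For fixed graphs, algorithmic parameters, $\eta$ and $\max_i\|A_i\|$, each digit costs $O(1+NR^2/\sigma^2)$ iterations, or $O(1+\sqrt NR/\sigma)$ with anchoring and restarts (Theorem~\ref{thm:main}). A linear program shows that the first bound cannot be improved by any penalty or relaxation parameter (Theorem~\ref{thm:lower}).

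\item \emph{The role of the graph.} The leading term of the bound depends on the graphs through one explicit number. The complete graph is its unique minimizer (Proposition~\ref{prop:graph}), and its values order the six methods tested in \cite{CLL} as the experiments there do.

\item \emph{Conic programs.} When the constraint matrix is perturbed as well, ADMM solves linear, second-order cone and semidefinite programs to accuracy $\varepsilon$ in $\operatorname{poly}(N,1/\sigma,1/\eta)\log(1/\varepsilon)$ iterations, with no assumption besides solvability (Theorem~\ref{thm:conic}).
\end{enumerate}

The main difficulty is in (i), because covering arguments lose factors exponential in $N$, and a monotone operator need not have a potential. We build on two known ideas. The first is that the injectivity of $\Id+T$ controls the full derivative of a monotone map $T$, as in Alberti and Ambrosio \cite{AA}. The second is to replace covering lemmas by the maximal ergodic theorem, as done by Stein and Str\"omberg \cite{SS}; see \cite{ABT,Sha} for Sobolev functions on Gaussian spaces. They are linked here by a dimension-free pointwise estimate for monotone maps (Lemma~\ref{lem:point}).

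The paper is organized as follows. Section~\ref{sec:pre} collects background material. Section~\ref{sec:eb} proves the error bound, and Section~\ref{sec:admm} applies it to the graph-based family. Section~\ref{sec:inst} treats conic programs and the lower bound. Section~\ref{sec:conc} concludes.

\section{Preliminaries and notation}\label{sec:pre}

All spaces are Euclidean, and $\Ball(z,r)$ is the closed ball with center $z$ and radius $r$. Matrices carry the operator norm, $Z^\dagger$ is the pseudoinverse of $Z$, and $\bm1$ is the all-ones vector. The projector onto a closed convex set $C$ and its normal cone are denoted by $P_C$ and $\Nc_C$. We write $t_+:=\max\{t,0\}$.

\subsection{Monotone operators}

An operator $K$ is \emph{monotone} if $\langle z-z',g-g'\rangle\ge0$ for all $(z,g),(z',g')\in\gra K$, and \emph{maximally monotone} if it has no proper monotone extension. A map $\Phi$ is \emph{firmly nonexpansive} if $\langle w-w',\Phi(w)-\Phi(w')\rangle\ge\|\Phi(w)-\Phi(w')\|^2$ for all $w,w'$. Equivalently, $\Id-2\Phi$ is nonexpansive.

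\begin{fact}[{\cite[Chapters 20, 21 and 25]{BC}, \cite{Mig}}]\label{fact:mon}
Let $K:\R^N\tto\R^N$ be maximally monotone.
\begin{enumerate}
\item $K^{-1}$ is maximally monotone, $\gra K$ is closed, and $K$ has closed convex values.
\item If $\dom K$ meets the interior of a ball $B$, then $K+\Nc_B$ is maximally monotone.
\item If $\ran K$ is bounded, then $\dom K=\R^N$ and $K$ is single-valued almost everywhere.
\end{enumerate}
\end{fact}

With $z=(\bm x,y)$, problem \eqref{P} is the inclusion $g\in K(z)$, where
\begin{equation}\label{eq:K}
K(\bm x,y):=\prod_{i=1}^n\big(F_i(x_i)+A_i^*y\big)\times\Big\{-\sum_{i=1}^nA_ix_i\Big\},\qquad g:=-(c,b).
\end{equation}
This operator is maximally monotone, being the sum of a maximally monotone operator and a skew linear map. It does not depend on $(c,b)$.

\begin{fact}[\cite{Lie}]\label{fact:halpern}
Let $\Phi$ be firmly nonexpansive with $\Phi(w^\star)=0$. The Halpern iteration
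\begin{equation}\label{eq:halpern}
w^{j+1}=\tfrac1{j+2}w^0+\tfrac{j+1}{j+2}\big(w^j-2\Phi(w^j)\big)
\end{equation}
satisfies $\|w^j-w^\star\|\le\|w^0-w^\star\|$ and $\|\Phi(w^j)\|\le\|w^0-w^\star\|/(j+1)$.
\end{fact}

\subsection{Gaussian measure}

Throughout, $\xi$ is a standard Gaussian vector in $\R^N$. A random vector is \emph{$\sigma$-Gaussian} if it has the law of $\bar g+\sigma\xi$ for some fixed $\bar g$. For a bounded $C^1$ vector field $V$ with bounded derivative, integration by parts gives
\begin{equation}\label{eq:ibp}
\E\langle V(\xi),\xi\rangle=\E\dv V(\xi).
\end{equation}
The \emph{Ornstein--Uhlenbeck semigroup} is
\[
O_sf(g):=\E f(\e^{-s}g+\rho_s\xi),\qquad\rho_s:=\sqrt{1-\e^{-2s}}.
\]

\begin{fact}[Pisier's inequality \cite{Pis}]\label{fact:pisier}
Every Lipschitz $C^1$ function $H:\R^N\to\R$ satisfies $\E|H(\xi)-\E H(\xi)|\le\sqrt{\pi/2}\;\E\|\nabla H(\xi)\|$.
\end{fact}

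\begin{fact}[Hopf's maximal inequality \cite{Kre}]\label{fact:hopf}
Let $f\ge0$ be bounded and continuous, and set $f^\sharp(g):=\sup_{S>0}\frac1S\int_0^SO_sf(g)\,ds$. Then $\Prob(f^\sharp(\xi)>t)\le\E f(\xi)/t$ for all $t>0$.
\end{fact}

This is the maximal ergodic theorem for the measure-preserving Markov operators $O_s$. The continuous-time form follows from the discrete one by Riemann sums and Fatou's lemma.

\begin{fact}[Ball's inequality \cite{Bal}]\label{fact:ball}
Let $D\subseteq\R^N$ be closed and convex and let $g$ be $\sigma$-Gaussian. Then $\Prob(\dist(g,\partial D)\le t)\le8N^{1/4}t/\sigma$ for all $t>0$.
\end{fact}

Ball bounds the Gaussian perimeter of convex sets by $4N^{1/4}$. The form above is obtained by integrating over the inner and outer parallel sets of $D$.

\subsection{The graph-based family}

Following \cite{CLL}, a \emph{graph setting} $(G,G',Z)$ consists of a connected graph $G=(\{1,\dots,n\},\mathcal E)$, with $n\ge2$ and $i<j$ for every $(i,j)\in\mathcal E$, a connected spanning subgraph $G'$, and a matrix $Z\in\R^{n\times(n-1)}$ with $ZZ^*=\Lap(G')$. Here $\Lap=\Deg-\Adj-\Adj^*$, where $\Deg$ is the diagonal matrix of degrees and $\Adj$ is the upper triangular adjacency matrix. We denote by $d_i$ the degree of $i$ in $G$, and by $\delta_i$ its out-degree minus its in-degree. These matrices act blockwise on tuples of vectors of $\R^m$.

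Algorithm~\ref{alg} is \cite[Algorithm~1]{CLL} with constant relaxation and with $b$ split evenly. For $n=2$ and $\theta=1$, it is classical ADMM \cite[Example~4.1]{CLL}.

\begin{algorithm}[ht]
\caption{Graph-based multiblock ADMM}\label{alg}
\begin{algorithmic}[1]
\State \textbf{input:} a graph setting $(G,G',Z)$, $\tau>0$, $\theta\in{]0,2[}$ and $\bm w^0\in(\R^m)^{n-1}$
\For{$k=0,1,2,\dots$}
\For{$i=1,\dots,n$}
\State $u_i^{k+1}=(Z\bm w^k)_i+2\sum_{(h,i)\in\mathcal E}y_h^{k+1}$
\State $x_i^{k+1}\in\big(F_i+\frac\tau{d_i}A_i^*A_i\big)^{-1}\big(-c_i-\frac1{d_i}A_i^*(u_i^{k+1}-\frac\tau nb)\big)$
\State $y_i^{k+1}=\frac1{d_i}\big(u_i^{k+1}+\tau(A_ix_i^{k+1}-\frac1nb)\big)$
\EndFor
\State $\bm w^{k+1}=\bm w^k-\theta Z^*\bm y^{k+1}$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{fact}[{\cite[Lemma~3.4 and Remark~3.5]{CLL}}]\label{fact:wp}
Suppose that \eqref{P} is solvable and that $0$ is an interior point of $c_i+\ran F_i-\ran A_i^*$ for each $i$. Then step~5 always has a solution, and $y_i^{k+1}$ does not depend on which one is chosen.
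\end{fact}

\section{An error bound for randomly perturbed inclusions}\label{sec:eb}

For an operator $T:\R^N\tto\R^N$ with full domain, define its \emph{Lipschitz constant at $g$} by
\[
\lip_T(g):=\inf\big\{t\ge0:\ \|v-v'\|\le t\|g-g'\|\ \text{ for all }v\in T(g),\ (g',v')\in\gra T\big\}.
\]
The point $g'$ ranges over the whole space. When $\gra T$ is closed, the set $\{\lip_T>t\}$ is a projection of a $\sigma$-compact set, so it is Borel. The same applies to a family of operators with jointly closed graph.

\subsection{Two estimates for smooth monotone maps}

Call $T:\R^N\to\R^N$ \emph{smooth monotone} if it is monotone, bounded, and $C^1$ with bounded derivative. Then $\langle DT(g)h,h\rangle\ge0$ for all $g,h$, and in particular $\dv T\ge0$. We set
\[
\mu_T:=\|DT\|+\dv T.
\]

\begin{lemma}[Mean size of the derivative]\label{lem:mean}
If $T$ is smooth monotone and $\|T\|\le1$ everywhere, then $\E\mu_T(\xi)\le5\sqrt N$.
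\end{lemma}

\begin{proof}
By \eqref{eq:ibp}, $\E\dv T(\xi)\le\E\|\xi\|\le\sqrt N$. It remains to show that $\E\|DT(\xi)\|\le4\sqrt N$.

Let $\lambda:=1/\sqrt N$ and $\Theta:=\Id+\lambda T$, which is injective. By monotonicity,
\[
\|D\Theta(g)h\|^2\ge\|h\|^2+\lambda^2\|DT(g)h\|^2,\qquad\forall g,h\in\R^N.
\]
So all singular values of $D\Theta$ are at least $1$, and the largest is at least $\lambda\|DT\|$. Hence $|\det D\Theta|\ge\lambda\|DT\|$.

Define $\psi(u):=(2\pi)^{-N/2}\exp\big(-\frac12(\|u\|-\lambda)_+^2\big)$. Since $\|\Theta(g)\|\le\|g\|+\lambda$, the value $\psi(\Theta(g))$ is at least the standard Gaussian density at $g$. A change of variables gives
\[
\lambda\,\E\|DT(\xi)\|\le\int\psi(\Theta(g))\,|\det D\Theta(g)|\,dg\le\int\psi(u)\,du\le\E\exp(\lambda\|\xi\|),
\]
where the last step uses $s^2-(s-\lambda)_+^2\le2\lambda s$ for $s\ge0$. Finally, $\lambda\|\xi\|\le1+\|\xi\|^2/(4N)$, so
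\[
\E\exp(\lambda\|\xi\|)\le\e\big(1-\tfrac1{2N}\big)^{-N/2}\le\e\sqrt2<4.\qedhere
\]
\end{proof}

The next lemma controls individual values of a monotone map by a Gaussian average. Its constant does not depend on $N$, although $\xi$ typically lies at distance $\sqrt N$ from the points in question.

\begin{lemma}[Pointwise estimate]\label{lem:point}
If $V$ is smooth monotone, then
\[
\|V(p)-\E V(\xi)\|\le6\,\E\mu_V(\xi),\qquad\forall p\in\Ball(0,\tfrac14).
\]
\end{lemma}

\begin{proof}
Set $u:=\E V(\xi)-V(p)$, and assume that $u\ne0$. Put $a:=-u/\|u\|$, $s:=\langle a,\xi\rangle$ and $W:=V(\xi)-\E V(\xi)$, so that $V(\xi)-V(p)=u+W$. We multiply the monotonicity inequality by the nonnegative weight $1+\sin s$ and apply \eqref{eq:ibp}:
\begin{align*}
0&\le\E\big[(1+\sin s)\langle V(\xi)-V(p),\xi-p\rangle\big]\\
&=\E\big[(1+\sin s)\dv V(\xi)\big]+\E\big[\cos s\,\langle u+W,a\rangle\big]-\E\big[(1+\sin s)\langle u+W,p\rangle\big].
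\end{align*}
We have $\E\cos s=\e^{-1/2}$, $\E\sin s=0$ and $\E W=0$. Therefore
\[
\big(\e^{-1/2}-\tfrac14\big)\|u\|\le2\,\E\dv V(\xi)+\E|\langle W,a\rangle|+\E|\langle W,p\rangle|.
\]
By Fact~\ref{fact:pisier}, the last two terms add up to at most $\frac54\sqrt{\pi/2}\,\E\|DV(\xi)\|\le2\,\E\|DV(\xi)\|$. The claim follows because $\e^{-1/2}-\frac14>\frac13$.
\end{proof}

\subsection{The Lipschitz constant at a random point}

\begin{theorem}[Quantitative almost everywhere Lipschitz continuity]\label{thm:lip}
Let $T:\R^N\tto\R^N$ be maximally monotone with $\ran T\subseteq\Ball(0,R)$, and let $g$ be $\sigma$-Gaussian. Then
\[
\Prob\big(\lip_T(g)>t\big)\le2300\,\frac{\sqrt N\,R}{\sigma t},\qquad\forall t>0.
\]
\end{theorem}

\begin{proof}
Replacing $T$ by $R^{-1}T(\bar g+\sigma\,\cdot)$, we may assume that $R=1$ and that $g$ is standard Gaussian.

\emph{Smooth case.} Let $T$ be smooth monotone. We claim that
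\begin{equation}\label{eq:pointwise}
\lip_T(g)\le\max\big\{384\,\mu_T^\sharp(g),\ 200\max\{1,\|g\|\}\big\},\qquad\forall g\in\R^N.
\end{equation}
Fix $g$ and $h\ne0$. If $100\max\{1,\|g\|\}\|h\|\ge1$, the bound $\|T(g+h)-T(g)\|\le2$ suffices. Otherwise, let $S:=128\|h\|^2$. As $\int_{S/2}^SO_s\mu_T(g)\,ds\le S\mu_T^\sharp(g)$, there exists $s\in[S/2,S]$ with
\[
O_s\mu_T(g)\le2\mu_T^\sharp(g).
\]
Since $s<1/2$, we have $s\le\rho_s^2\le2s$, and so $\rho_s\le16\|h\|$.

The map $V(p):=T(\e^{-s}g+\rho_sp)$ is smooth monotone, with $\E\mu_V(\xi)=\rho_sO_s\mu_T(g)$. It takes the values $T(g)$ and $T(g+h)$ at
\[
p_1:=\frac{(1-\e^{-s})g}{\rho_s}\quad\text{and}\quad p_2:=p_1+\frac h{\rho_s}.
\]
Both points have norm at most $\sqrt s\|g\|+\|h\|/\sqrt s\le\sqrt{128}/100+1/8<1/4$. By Lemma~\ref{lem:point},
\[
\|T(g+h)-T(g)\|\le12\rho_sO_s\mu_T(g)\le384\,\mu_T^\sharp(g)\|h\|,
\]
which proves \eqref{eq:pointwise}. Fact~\ref{fact:hopf}, Lemma~\ref{lem:mean} and Markov's inequality now give
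\[
\Prob(\lip_T(\xi)>t)\le\frac{384\cdot5\sqrt N+200\sqrt{1+N}}t\le\frac{2300\sqrt N}t.
\]

\emph{General case.} The set $\Omega$ where $T$ is single-valued has full measure, by Fact~\ref{fact:mon}. Since $T$ has closed graph and bounded range, it is continuous at every point of $\Omega$. The maps $T_j(g):=\E\,T(g+\xi/j)$ are smooth monotone, are bounded by $1$, and converge to $T$ pointwise on $\Omega$.

Let $E$ be the set of $g\in\Omega$ such that $\lip_{T_j}(g)\le t$ for infinitely many $j$. By the smooth case and Fatou's lemma, $\Prob(\xi\notin E)\le2300\sqrt N/t$. Fix $g\in E$. Passing to the limit,
\begin{equation}\label{eq:dense}
\|T(g'')-T(g)\|\le t\|g''-g\|,\qquad\forall g''\in\Omega.
\end{equation}
Now take any $(g',v)\in\gra T$, and put $u:=v-T(g)$. For $\varepsilon>0$, approximating $g'+\varepsilon u$ by points of $\Omega$ in \eqref{eq:dense} yields $v_\varepsilon\in T(g'+\varepsilon u)$ with $\|v_\varepsilon-T(g)\|\le t\|g'+\varepsilon u-g\|$. Monotonicity gives $\langle v_\varepsilon-v,u\rangle\ge0$, whence
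\[
\|u\|^2\le\langle v_\varepsilon-T(g),u\rangle\le t\|g'+\varepsilon u-g\|\,\|u\|.
\]
Letting $\varepsilon\to0$, we obtain $\|u\|\le t\|g'-g\|$. Thus $\lip_T\le t$ on $E$.
\end{proof}

\begin{example}[Sharpness]\label{ex:sharp}
Let $T=(R/\sqrt N)\,\partial\|\cdot\|_1$, the solution map of linear maximization over a cube inscribed in $\Ball(0,R)$, and let $g=\sigma\xi$. Setting one coordinate of $g$ to zero shows that $\lip_T(g)\ge2R/(\sqrt N\min_i|g_i|)$. For $t\ge2\sqrt NR/\sigma$, the number $a:=2R/(\sigma\sqrt Nt)$ is at most $1/N$, and $\Prob(|\xi_1|<a)\ge0.48a$. Consequently,
\[
\Prob(\lip_T(g)>t)\ge1-(1-0.48a)^N\ge\frac{\sqrt NR}{2\sigma t}.
\]
So Theorem~\ref{thm:lip} is optimal up to its absolute constant.
\end{example}

We now remove the boundedness assumption.

\begin{definition}\label{def:reg}
A vector $g$ is \emph{$(\kappa,R)$-regular} for $K$ if $K^{-1}(g)=\{z^\star\}$ with $\|z^\star\|\le R$, and
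\[
\emptyset\ne K^{-1}(g')\subseteq\Ball(z^\star,\kappa\|g'-g\|)\quad\text{whenever }\|g'-g\|<R/\kappa.
\]
\end{definition}

In that case, $\|z-z^\star\|\le\kappa\dist(g,K(z))$ for every $z$ with $\dist(g,K(z))<R/\kappa$.

\begin{corollary}[Smoothed error bound]\label{cor:eb}
Let $K:\R^N\tto\R^N$ be maximally monotone, let $g$ be $\sigma$-Gaussian, and fix $R>0$ and $\eta\in{]0,1[}$. Set
\begin{equation}\label{eq:kappa}
\kappa:=4600\,\frac{\sqrt N\,R}{\sigma\eta}.
\end{equation}
With probability at least $1-\eta$, either $K^{-1}(g)\cap\Ball(0,R)=\emptyset$ or $g$ is $(\kappa,R)$-regular for $K$.
\end{corollary}

\begin{proof}
We may assume that $\dom K$ meets $\Ball(0,R)$. Let $B:=\Ball(0,2R)$ and $T:=(K+\Nc_B)^{-1}$. By Fact~\ref{fact:mon}, $T$ is maximally monotone, has full domain, and has range in $B$. By Theorem~\ref{thm:lip}, $\lip_T(g)\le\kappa$ with probability at least $1-\eta$.

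Assume this, and let $z^\star\in K^{-1}(g)\cap\Ball(0,R)$, so that $z^\star\in T(g)$. If $\|g'-g\|<R/\kappa$, then
\[
K^{-1}(g')\cap B\subseteq T(g')\subseteq\Ball(z^\star,\kappa\|g'-g\|)\subseteq\operatorname{int}B.
\]
As $\Nc_B$ vanishes on $\operatorname{int}B$, the nonempty set $T(g')$ is contained in $K^{-1}(g')$. Hence the convex set $K^{-1}(g')$ meets $B$ but not its boundary, so it lies in $B$ and equals $T(g')$. Taking $g'=g$ gives uniqueness.
\end{proof}

\section{Smoothed complexity of the graph-based family}\label{sec:admm}

\subsection{From the error bound to a linear rate}

Deducing a linear rate from an error bound is classical \cite{Roc76}, and so is the use of restarts \cite{AHLL,LY}. We need a version that is valid from the first iteration.

\begin{lemma}\label{lem:rate}
Let $g$ be $(\kappa,R)$-regular for $K$, with solution $z^\star$. Let $\Phi$ be firmly nonexpansive with $\Phi(w^\star)=0$. Suppose that a map $w\mapsto z(w)$ and positive constants $M_1,M_2,M_3$ satisfy, for all $w$,
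\begin{align}
\dist\big(g,K(z(w))\big)&\le M_1\|\Phi(w)\|,\label{eq:H1}\\
\|w-w^\star\|&\le M_2\|z(w)-z^\star\|+M_3\|\Phi(w)\|.\label{eq:H2}
\end{align}
Set $\Gamma:=\kappa M_1M_2+M_3$, and let $\|w^0-w^\star\|\le M_2R$ and $\varepsilon\in{]0,1[}$.
\begin{enumerate}
\item For $\theta\in{]0,2[}$, the iteration $w^{k+1}=w^k-\theta\Phi(w^k)$ satisfies
\[
\|w^{k+1}-w^\star\|^2\le\Big(1-\frac{\theta(2-\theta)}{\Gamma^2}\Big)\|w^k-w^\star\|^2,
\]
and $\|z(w^k)-z^\star\|\le\varepsilon R$ for all $k\ge\frac{2\Gamma^2}{\theta(2-\theta)}\log\frac\Gamma\varepsilon$.
\item Iteration \eqref{eq:halpern}, restarted every $\lceil2\Gamma\rceil$ steps, reaches the same accuracy after $\lceil2\Gamma\rceil\lceil\log_2(\Gamma/\varepsilon)\rceil$ steps.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:sharp}
\|\Phi(w)\|\le\|w-w^\star\|\le\Gamma\|\Phi(w)\|,\qquad\forall w\in\Ball(w^\star,M_2R).
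\end{equation}
The left inequality holds because $\Phi$ is nonexpansive. If $M_1\|\Phi(w)\|<R/\kappa$, then regularity and \eqref{eq:H1} give $\|z(w)-z^\star\|\le\kappa M_1\|\Phi(w)\|$, and we conclude by \eqref{eq:H2}. Otherwise, $\|w-w^\star\|\le M_2R\le\kappa M_1M_2\|\Phi(w)\|$.

Next, suppose that $\|w-w^\star\|\le\varepsilon M_2R/\Gamma$. Then \eqref{eq:H1} gives $\dist(g,K(z(w)))\le\varepsilon R/\kappa$, and so $\|z(w)-z^\star\|\le\varepsilon R$. It therefore suffices to shrink the distance to $w^\star$ by the factor $\varepsilon/\Gamma$.

(i): Firm nonexpansiveness gives $\|w^{k+1}-w^\star\|^2\le\|w^k-w^\star\|^2-\theta(2-\theta)\|\Phi(w^k)\|^2$. The iterates thus remain in the ball of \eqref{eq:sharp}, which yields both assertions.

(ii): By Fact~\ref{fact:halpern} and \eqref{eq:sharp}, each cycle of $\lceil2\Gamma\rceil$ steps at least halves the distance to $w^\star$.
\end{proof}

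\subsection{Convergence analysis}

Let $\alpha:=\max_i\|A_i\|$, which we assume to be positive. Given a graph setting, let $\lambda'$ be the smallest positive eigenvalue of $\Lap(G')$, put $B:=\Deg(G)-2\Adj(G)^*$, and define
\begin{equation}\label{eq:chi}
\chi(G,G'):=\sqrt{\frac{\bm\delta^*\Lap(G')^\dagger\bm\delta}{\lambda'}},\qquad\beta:=\frac{\|B\|}{\lambda'},\qquad\tau_\star:=\frac{\chi\lambda'}\alpha.
\end{equation}
Writing $\mathcal A\bm x:=(A_1x_1,\dots,A_nx_n)$, we also set
\[
\Lambda(\bm x,y):=Z^\dagger(\bm\delta y-\tau\mathcal A\bm x),\qquad M:=\sqrt{\frac{\alpha^2}{\lambda'}+\frac{\chi^2\lambda'}{\tau^2}},\qquad\overline y:=\frac1n\sum_{i=1}^ny_i.
\]

\begin{theorem}[Smoothed complexity of Algorithm~\ref{alg}]\label{thm:main}
Fix $(F_i,A_i)_{i=1}^n$, $R>0$ and $\eta\in{]0,1[}$. Let $(c,b)$ be $\sigma$-Gaussian, with arbitrary mean. With probability at least $1-\eta$, either \eqref{P} has no solution of norm at most $R$, or the following hold simultaneously for all graph settings, all $\tau>0$, $\theta\in{]0,2[}$ and $\varepsilon\in{]0,1[}$, where
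\[
\Gamma:=4600\Big(\frac\tau{\tau_\star}+\frac{\tau_\star}\tau\Big)\frac{\chi\,\alpha\sqrt N\,R}{\sigma\eta}+\beta.
\]
\begin{enumerate}
\item Problem \eqref{P} has a unique solution $z^\star$, and Algorithm~\ref{alg} is well defined.
\item Let $\bm w^\star:=\Lambda z^\star$. If $\bm w^0=0$ or, more generally, $\|\bm w^0-\bm w^\star\|\le\tau MR$, then
\[
\|\bm w^{k+1}-\bm w^\star\|^2\le\Big(1-\frac{\theta(2-\theta)}{\Gamma^2}\Big)\|\bm w^k-\bm w^\star\|^2,\qquad\forall k\ge0.
\]
\item For such $\bm w^0$ and any choices made in step~5,
\[
\|(\bm x^{k+1},\overline y^{k+1})-z^\star\|\le\varepsilon R,\qquad\forall k\ge\frac{2\Gamma^2}{\theta(2-\theta)}\log\frac\Gamma\varepsilon.
\]
\item If step~8 is replaced by the restarted iteration of Lemma~\ref{lem:rate}(ii), with $\Phi(\bm w^k)=Z^*\bm y^{k+1}$, the same accuracy is reached in $O(\Gamma\log(2\Gamma/\varepsilon))$ iterations.
\end{enumerate}
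\end{theorem}

\begin{proof}
Let $K$ and $g$ be as in \eqref{eq:K}, and $\kappa$ as in \eqref{eq:kappa}. By Corollary~\ref{cor:eb}, it suffices to prove (i)--(iv) when $g$ is $(\kappa,R)$-regular for $K$.

(i): Uniqueness is part of regularity. Moreover, $g$ is an interior point of $\ran K$. Projecting onto the $i$th block shows that $-c_i$ is an interior point of $\ran F_i+\ran A_i^*$, so Fact~\ref{fact:wp} applies.

(ii)--(iv): Let $(\bm x,\bm y)$ be the output of steps 3--7 for the input $\bm w$, and define $\Phi(\bm w):=Z^*\bm y$ and $z(\bm w):=(\bm x,\overline y)$. The estimates below hold for every admissible choice of $\bm x$. Steps 4--6 amount to
\begin{equation}\label{eq:sweep}
Z\bm w=B\bm y-\tau\big(\mathcal A\bm x-\tfrac1n\bm1b\big),\qquad-c_i-A_i^*y_i\in F_i(x_i),\quad i=1,\dots,n.
\end{equation}
Note that $B\bm1=\bm\delta$, $B^*\bm1=-\bm\delta$ and $\bm1^*\bm\delta=0$. Also, $Z^\dagger Z=\Id$, $Z^\dagger\bm1=0$, and $ZZ^\dagger$ is the projector onto $\bm1^\perp$. It follows that the triple $(\bm w^\star,\bm x^\star,\bm1y^\star)$ also satisfies \eqref{eq:sweep}.

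Take two triples satisfying \eqref{eq:sweep}, with differences $(\Delta\bm w,\Delta\bm x,\Delta\bm y)$. Monotonicity of the $F_i$ gives $\langle\mathcal A\Delta\bm x,\Delta\bm y\rangle\le0$, and the symmetric part of $B$ is $\Lap(G)\succeq ZZ^*$. Hence
\[
\langle\Delta\bm w,Z^*\Delta\bm y\rangle=\langle B\Delta\bm y,\Delta\bm y\rangle-\tau\langle\mathcal A\Delta\bm x,\Delta\bm y\rangle\ge\|Z^*\Delta\bm y\|^2.
\]
Thus $\Phi$ is firmly nonexpansive and $\Phi(\bm w^\star)=0$.

We now check \eqref{eq:H1}. Since $\|Z^\dagger\|^2=1/\lambda'$ and $\|Z^\dagger\bm\delta\|^2=\chi^2\lambda'$,
\begin{equation}\label{eq:consensus}
\|\bm y-\bm1\overline y\|\le\frac{\|\Phi(\bm w)\|}{\sqrt{\lambda'}},\qquad\|\bm\delta^*\bm y\|=\|(Z^\dagger\bm\delta)^*Z^*\bm y\|\le\chi\sqrt{\lambda'}\,\|\Phi(\bm w)\|.
\end{equation}
Applying $\bm1^*$ to the equation in \eqref{eq:sweep} gives $b-\sum_iA_ix_i=\bm\delta^*\bm y/\tau$. Therefore
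\[
\big(A_1^*(\overline y-y_1),\dots,A_n^*(\overline y-y_n),\tfrac1\tau\bm\delta^*\bm y\big)\in K(\bm x,\overline y)-g,
\]
and \eqref{eq:consensus} yields \eqref{eq:H1} with $M_1=M$.

For \eqref{eq:H2}, the Cauchy--Schwarz inequality gives $\|\Lambda\|\le\tau M$. Applying $Z^\dagger$ to the equation in \eqref{eq:sweep}, we find
\[
\bm w-\bm w^\star=\Lambda\big(z(\bm w)-z^\star\big)+Z^\dagger B(\bm y-\bm1\overline y).
\]
By \eqref{eq:consensus}, condition \eqref{eq:H2} holds with $M_2=\tau M$ and $M_3=\beta$.

Finally, $\|\bm w^\star\|\le\tau MR$, so $\bm w^0=0$ is an admissible starting point, and $\tau M^2=\alpha\chi(\tau/\tau_\star+\tau_\star/\tau)$. Lemma~\ref{lem:rate} completes the proof.
\end{proof}

\begin{remark}[Convergence of the primal sequence]
The convergence of $x_i^k$ is established in \cite[Theorem~3.9]{CLL} when $A_i$ is injective or $F_i$ is uniformly monotone at the solution. Letting $\eta\to0$ and then $R\to\infty$ in Theorem~\ref{thm:main} shows that, for almost every $(c,b)$ for which \eqref{P} is solvable, the primal sequence converges linearly from every starting point without either hypothesis.
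\end{remark}

\begin{remark}[Other methods]
Let $H$ be symmetric positive definite. The preconditioned proximal point step $z^+=(H+K)^{-1}(Hz+g)$ fits Lemma~\ref{lem:rate} with
\[
w=H^{1/2}z,\quad\Phi(w)=H^{1/2}(z-z^+),\quad z(w)=z^+,\quad M_1=M_2=\|H\|^{1/2},\quad M_3=1.
\]
The smoothed bounds therefore hold with $\Gamma=\kappa\|H\|+1$. This covers the proximal method of multipliers and PDHG \cite{CP,HY}.
\end{remark}

\subsection{The role of the graph}

For $\tau=\tau_\star$, the leading term of $\Gamma$ depends on the graph setting only through $\chi$.

\begin{proposition}[The complete graph minimizes $\chi$]\label{prop:graph}
Every graph setting satisfies
\[
\chi(G,G')^2\ge\chi(G,G)^2\ge\frac{n^2-1}{3n}.
\]
Moreover, $\chi(G,G')^2=\frac{n^2-1}{3n}$ if and only if $G=G'$ is the complete graph.
\end{proposition}

\begin{proof}
Let $L:=\Lap(G)$, with smallest positive eigenvalue $\lambda$. The first inequality holds because $L\succeq\Lap(G')$ and both matrices have kernel $\R\bm1$.

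For the second, let $\varphi_i:=-2i/n$. Then
\[
\bm\delta^*L^\dagger\bm\delta\ge2\langle\bm\delta,\varphi\rangle-\langle L\varphi,\varphi\rangle=\frac4{n^2}\sum_{(i,j)\in\mathcal E}(j-i)\big(n-(j-i)\big).
\]
Let $\omega$ be a primitive $n$th root of unity. Parseval's identity for the indicator of an interval of length $a$ in $\mathbb Z/n\mathbb Z$ reads $a(n-a)=\sum_{k=1}^{n-1}|1-\omega^{ka}|^2/|1-\omega^k|^2$. For $1\le k\le n-1$, the vectors $f_k:=(\omega^{ki})_{i=1}^n$ form an orthogonal basis of $\bm1^\perp\subset\mathbb C^n$, with $\|f_k\|^2=n$. Hence
\[
\bm\delta^*L^\dagger\bm\delta\ge\frac4{n^2}\sum_{k=1}^{n-1}\frac{\langle Lf_k,f_k\rangle}{|1-\omega^k|^2}\ge\frac{4\lambda}n\sum_{k=1}^{n-1}\frac1{4\sin^2(\pi k/n)}=\lambda\,\frac{n^2-1}{3n}.
\]

Equality throughout forces $\lambda'=\lambda$ and $Lf_k=\lambda f_k$ for all $k$. Then $L=\lambda(\Id-\frac1n\bm1\bm1^*)$, so $G$ is complete and $\lambda'=n$. The trace of $\Lap(G')$ is then at least $n(n-1)$, so $G'$ is complete too. Conversely, the complete graph has $\delta_i=n+1-2i$ and $\lambda=n$, which gives equality.
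\end{proof}

Table~\ref{tab} lists $\chi^2$ for the methods compared in \cite[Section~6]{CLL}, where $n=6$. When $G'$ is a tree, $\bm\delta^*\Lap(G')^\dagger\bm\delta$ is the squared norm of the unique flow on $G'$ with divergence $\bm\delta$, which gives the entries after the first. The order agrees with the ranking reported there, including the near tie between the two stars. Since $\chi$ enters an upper bound, this agreement does not prove that one method is faster on every instance.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c}
Method & $(G,G')$ & $\chi^2$ for $n\ge3$ & $n=6$\\\hline
Complete & complete, complete & $(n^2-1)/(3n)$ & $1.9$\\
Parallel Down & star, star & $n-1$ & $5$\\
Alcantara--Dao--Takeda & star, star & $n-1$ & $5$\\
Sequential & path, path & $(n-1)/(4\sin^2\frac\pi{2n})$ & $18.7$\\
Generalized Ryu & complete, star & $n(n^2-1)/3-(n-1)^2$ & $45$\\
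Malitsky--Tam & ring, path & $(n-1)/\sin^2\frac\pi{2n}$ & $74.6$
\end{tabular}
\caption{The graph constant for the six configurations tested in \cite{CLL}}\label{tab}
\end{table}

\section{Some specific instances}\label{sec:inst}

\subsection{Linear, second-order cone and semidefinite programs}

Let $C\ne\{0\}$ be a closed convex cone in $\R^\ell$, with dual cone $C^*$. Assume that some unit vector $a$ and some $\nu\ge1$ satisfy
\begin{equation}\label{eq:nu}
\|x\|\le\nu\langle a,x\rangle,\qquad\forall x\in C.
\end{equation}
Every product of nonnegative orthants, second-order cones and semidefinite cones satisfies \eqref{eq:nu} with $\nu\le\sqrt\ell$. We consider
\begin{equation}\tag{CP}\label{CP}
\min\ \langle c,x\rangle\quad\text{s.t. }Ax=b,\ x\in C,
\end{equation}
with $A\in\R^{m\times\ell}$ and $N:=\ell+m$. A \emph{primal--dual solution} is a pair $z^\star=(x^\star,y^\star)$ such that $x^\star$ is feasible, $s^\star:=c+A^*y^\star\in C^*$ and $\langle s^\star,x^\star\rangle=0$. Equivalently, $-(c,b)\in K_A(z^\star)$, where $K_A(x,y):=(\Nc_C(x)+A^*y)\times\{-Ax\}$.

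The usual ADMM for \eqref{CP} (see, e.g., \cite{WGY}) takes the Douglas--Rachford form
\begin{equation}\label{eq:conicADMM}
x^k=P_C(w^k),\qquad\widetilde x^k=P_{\{x:Ax=b\}}(2x^k-w^k-c),\qquad w^{k+1}=w^k-x^k+\widetilde x^k.
\end{equation}
We denote by $y^k$ a multiplier of the second projection, so that $\widetilde x^k=2x^k-w^k-c-A^*y^k$.

The next lemma bounds the size of the solution. It adapts to general cones the arguments of Renegar \cite{Ren} and of Dunagan, Spielman and Teng \cite{DST}.

\begin{lemma}\label{lem:size}
Let $(A,b,c)$ be $\sigma$-Gaussian, let $\eta\in{]0,1[}$, and set $t:=\sigma\eta/(20N^{1/4})$. With probability at least $1-\eta$, every primal--dual solution satisfies $\|z^\star\|\le3(\nu L/t)^2$ for every $L\ge\max\{\|b\|,\|c\|,t\}$.
\end{lemma}

\begin{proof}
The set $\Delta:=\{x\in C:\langle a,x\rangle=1\}$ is convex and compact, and lies in $\Ball(0,\nu)$. Consider the closed convex sets
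\[
D_1:=\{(Ax,\langle c,x\rangle+r):x\in\Delta,\ r\ge0\},\qquad D_2:=\operatorname{conv}(A\Delta\cup\{-b\}).
\]
If a matrix $X$ is $\sigma$-Gaussian and $a'\ne0$, then $\zeta:=Xa'/\|a'\|^2$ is $(\sigma/\|a'\|)$-Gaussian and independent of $X-\zeta a'^*$. Moreover, $Xx=(X-\zeta a'^*)x+\zeta$ whenever $\langle a',x\rangle=1$. We apply this to $A$ with the row $c^*$ appended and $a'=a$, and then to $X=[A,-b]$ and $a'=(a,1)$. It shows that $D_1$ and $D_2$ are translates of convex sets by Gaussian vectors independent of those sets, with standard deviations $\sigma$ and $\sigma/\sqrt2$. By Fact~\ref{fact:ball}, outside an event of probability at most $8(1+\sqrt2)N^{1/4}t/\sigma\le\eta$, the origin is at distance more than $t$ from both $\partial D_1$ and $\partial D_2$.

Assume this, and let $z^\star$ be a primal--dual solution. The functional $(y^\star,1)$ is nonnegative on $D_1$, so $0\notin\operatorname{int}D_1$ and $\dist(0,D_1)>t$. If $x^\star\ne0$, testing with $x^\star/\langle a,x^\star\rangle\in\Delta$ gives
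\begin{equation}\label{eq:xsize}
t\|x^\star\|\le\nu t\langle a,x^\star\rangle\le\nu\big(\|b\|+\langle c,x^\star\rangle_+\big),
\end{equation}
which is trivial for $x^\star=0$. Feasibility of $x^\star$ gives $0\in D_2$, and hence $\Ball(0,t)\subseteq D_2$. For $x\in\Delta$ we have $-\langle y^\star,Ax\rangle\le\langle c,x\rangle\le\nu\|c\|$. Maximizing $-\langle y^\star,\cdot\rangle$ over $D_2$, we get
\begin{equation}\label{eq:ysize}
t\|y^\star\|\le\nu\|c\|+\langle b,y^\star\rangle_+.
\end{equation}
Let $\varrho:=\nu L/t\ge1$. As $\langle c,x^\star\rangle=-\langle b,y^\star\rangle$, one of these two numbers is nonpositive. By \eqref{eq:xsize} or \eqref{eq:ysize}, one of $\|x^\star\|$ and $\|y^\star\|$ is then at most $\varrho$, so $|\langle c,x^\star\rangle|\le L\varrho$. The remaining inequality bounds the other norm by $\varrho+\varrho^2$.
\end{proof}

\begin{theorem}[Smoothed complexity for conic programs]\label{thm:conic}
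Let $C$ satisfy \eqref{eq:nu}. Let $(A,b,c)$ be $\sigma$-Gaussian with $\sigma\le1$, and suppose that the means of $A$, $b$ and $c$ have norm at most $1$. For $\eta\in{]0,\frac13[}$, the following holds with probability at least $1-3\eta$. If \eqref{CP} has a primal--dual solution $z^\star$, then it is unique, and iteration \eqref{eq:conicADMM} with $w^0=0$ satisfies, for all $\varepsilon\in{]0,1[}$,
\[
\|(x^k,y^k)-z^\star\|\le\varepsilon,\qquad\forall k\ge2\Gamma^2\log\frac{\Gamma^2}\varepsilon.
\]
Here $\Gamma=O\big(\nu^2N^5\sigma^{-3}\eta^{-5}\big)$, with an absolute implied constant.
\end{theorem}

\begin{proof}
Let $L:=1+N/\sqrt\eta$. The noise has at most $N^2$ entries, so by Markov's inequality $\|A\|,\|b\|,\|c\|\le L$ with probability at least $1-\eta$. Take $t$ as in Lemma~\ref{lem:size}, $R:=4(\nu L/t)^2$, and $\kappa$ as in \eqref{eq:kappa}. These numbers are deterministic, and $(c,b)$ is independent of $A$, so Corollary~\ref{cor:eb} applies to $K_A$ conditionally on $A$. Together with Lemma~\ref{lem:size}, this shows that, with probability at least $1-3\eta$, the norm bounds hold and, if a solution exists, $\|z^\star\|\le\frac34R$ and $g=-(c,b)$ is $(\kappa,R)$-regular.

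Given $w$, let $x,\widetilde x,y$ be as in \eqref{eq:conicADMM}. Set $z(w):=(x,y)$ and $s:=x-w\in-\Nc_C(x)$. The map $\Phi(w):=x-\widetilde x$ is firmly nonexpansive \cite{LM}, and it vanishes at $w^\star:=x^\star-s^\star$. Directly from the definitions,
\[
\Phi(w)=c+A^*y-s,\qquad A\Phi(w)=Ax-b,\qquad w-w^\star=(x-x^\star)-A^*(y-y^\star)+\Phi(w).
\]
So \eqref{eq:H1} and \eqref{eq:H2} hold with $M_1=M_2=\sqrt{1+L^2}$ and $M_3=1$. Moreover, $\|w^\star\|\le M_2\|z^\star\|+L\le M_2R$. We apply Lemma~\ref{lem:rate}(i) with $\theta=1$ and accuracy $\varepsilon/R$. Its constant $\Gamma=\kappa(1+L^2)+1$ is at least $R$ and has the stated order.
\end{proof}

We have not tried to optimize the exponents in this theorem.

\subsection{A linear program attaining the bound}

For $n=2$, $\tau=\tau_\star$, $\theta=1$, bounded $\alpha$, fixed $\eta$ and $R\ge\sigma$, Theorem~\ref{thm:main} gives a contraction factor $1-\Omega(\sigma^2/(NR^2))$. We now show that this is the true order, however the parameters are tuned.

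\begin{theorem}[Lower bound]\label{thm:lower}
Let $N$ be a multiple of $5$ and let $R\ge16\sigma\sqrt N$. There are polyhedral convex functions $f_1,f_2$ and matrices $A_1,A_2$ of norm at most $\sqrt2$, with $N$ unknowns in \eqref{P}, such that the following holds with probability at least $1/20$ for centered $\sigma$-Gaussian $(c,b)$. Problem \eqref{P} has a unique solution, of norm at most $R$, and for all $\tau>0$ and $\theta\in{]0,2[}$ there are starting points $w^0\ne w^\star$, arbitrarily close to $w^\star$, for which Algorithm~\ref{alg} satisfies
\[
\|w^k-w^\star\|^2\ge\Big(1-6400\,\frac{\sigma^2}{NR^2}\Big)^k\|w^0-w^\star\|^2,\qquad\forall k\ge0.
\]
\end{theorem}

\begin{proof}
\emph{The instance.} Set $q:=N/5$, $r:=R/(16\sqrt N)\ge\sigma$, $Q:=[-r,r]^q$ and
\[
\gamma:=\frac\sigma{qr}=\frac{80\sigma}{\sqrt NR},\qquad J:=\gamma\bm1\bm1^*\in\R^{q\times q}.
\]
Note that $\|J\|\le1$. For $x_1\in\R^q$ and $x_2=(p,u)\in\R^q\times\R^q$, let
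\[
f_1:=0,\qquad A_1x_1:=(x_1,Jx_1),\qquad f_2(p,u):=\iota_Q(p)+r\|u\|_1,\qquad A_2:=-\Id,
\]
where $\iota_Q$ is the indicator function. Split $y=(y',y'')$, $b=(b',b'')$ and $c_2=(c_2',c_2'')$ accordingly. Put $v:=y''-c_2''$ and $\widehat c:=c_1+c_2'$. Eliminating
\begin{equation}\label{eq:elim}
x_1=p+b',\qquad u=Jx_1-b'',\qquad y'=-c_1-Jy'',
\end{equation}
we see that \eqref{P} is equivalent to
\begin{equation}\label{eq:reduced}
-\widehat c-\gamma t\bm1\in\Nc_Q(p),\qquad\gamma s\bm1-b''\in\Nc_Q(v),
\end{equation}
where $s:=\bm1^*(p+b')$ and $t:=\bm1^*(v+c_2'')$.

Since $p,v\in Q$, \eqref{eq:elim} gives $\|z^\star\|\le r\sqrt N+\sqrt{10}\,\|(c,b)\|$ for every solution. By Markov's inequality, $\|(c,b)\|^2\le20N\sigma^2$ with probability at least $19/20$, and then $\|z^\star\|\le R$. By Corollary~\ref{cor:eb}, almost surely there is at most one solution.

\emph{A likely active set.} Let $E$ be the event that \eqref{eq:reduced} has a solution in which exactly one coordinate $p_i$ and exactly one coordinate $v_j$ lie in $]-r,r[$, and all other coordinates of the two normal vectors are nonzero. We show that $\Prob(E)\ge1/10$.

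Condition on $b'$ and $c_2''$, and fix $i$, $j$ and the signs of the other coordinates of $p$ and $v$. By uniqueness, different choices give almost surely disjoint events. The equations $\widehat c_i=-\gamma t$ and $b_j''=\gamma s$ define an affine change of variables $(p_i,v_j)\mapsto(\widehat c_i,b''_j)$ with Jacobian $\gamma^2$. The remaining conditions prescribe the signs of $-\widehat c_l-\gamma t$ for $l\ne i$ and of $\gamma s-b_l''$ for $l\ne j$. Let $\Psi$ be the standard normal distribution function, $\widetilde t:=\gamma t/(\sqrt2\sigma)$ and $\widetilde s:=\gamma s/\sigma$. Summing over all choices,
\[
\Prob(E)=\frac{q^2(2r)^2\gamma^2}{2\sqrt2\,\pi\sigma^2}\;
\E\Big[\e^{-(\widetilde s^2+\widetilde t^2)/2}\prod_{l\ne i}2\Psi\big(-\sign(p_l)\widetilde t\big)\prod_{l\ne j}2\Psi\big(\sign(v_l)\widetilde s\big)\Big].
\]
In this expectation, $p_i,v_j$ are uniform on $]-r,r[$, the other coordinates of $p$ and $v$ are uniform on $\{\pm r\}$, the vectors $b',c_2''$ keep their Gaussian law, and all are independent. The prefactor equals $\sqrt2/\pi$.

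Comparing the Gaussian measure of a square with that of its circumscribed disc gives $4\Psi(x)\Psi(-x)\ge\e^{-x^2}$. The signs of $p$ are independent of $t$, and those of $v$ are independent of $s$. Also, $\E s^2$ and $\E t^2$ are at most $2qr^2$. By Jensen's inequality,
\[
\Prob(E)\ge\frac{\sqrt2}\pi\exp\Big(-\frac q2\,\E\big(\widetilde s^2+\widetilde t^2\big)\Big)\ge\frac{\sqrt2}\pi\,\e^{-3/2}>\frac1{10}.
\]
Hence, with probability at least $1/20$, $E$ occurs and the solution is unique, with $\|z^\star\|\le R$.

\emph{The local dynamics.} Assume this event. We may take $Z=(1,-1)^*$, the only other choice being its negative. Let $U:=\ran A_1$, and let $V$ be the coordinate subspace of $\R^{2q}$ corresponding to $p_i$ and to the $u_l$ with $l\ne j$. The map $u_1\mapsto y_1$ of steps 5--6 is affine, with linear part $P_{U^\perp}$. By the strict complementarity in $E$, the map $u_2\mapsto y_2$ is affine near the solution, with linear part $P_{V^\perp}$. Thus, on some ball around $w^\star$,
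\[
w^{k+1}-w^\star=\Big[\big(1-\tfrac\theta2\big)\Id+\tfrac\theta2(2P_V-\Id)(2P_U-\Id)\Big](w^k-w^\star),
\]
and the iterates never leave this ball.

The vector $A_1e_i=(e_i,\gamma\bm1)\in U$ has norm at least $1$ and distance $\gamma$ to $V$. So the smallest principal angle $\varphi$ between $U$ and $V$ satisfies $\sin\varphi\le\gamma$. On the span of the corresponding principal vectors, the product of the two reflections is a rotation by $2\varphi$. If $w^0-w^\star$ is a small vector in this span, each iteration multiplies $\|w^k-w^\star\|^2$ by $1-\theta(2-\theta)\sin^2\varphi\ge1-\gamma^2$.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have shown that a small random perturbation of the right-hand side and of the linear cost makes ADMM converge linearly, at a polynomially bounded rate, on any finite-dimensional convex or monotone problem whose solution has polynomially bounded norm. The order $NR^2/\sigma^2$ per digit is exact for classical ADMM. The same bound covers the whole graph-based family of \cite{CLL}, with a leading constant that is smallest for the complete graph. As in any smoothed analysis, the accuracy refers to the perturbed problem, and Theorem~\ref{thm:lower} shows that the polynomial dependence on $1/\sigma$ is unavoidable.

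Some questions remain. The error bound is sharp in the failure probability $\eta$, but we do not know whether the resulting factor $\eta^{-2}$ in the iteration count is. We have no matching lower bound in $\chi$ for a general graph. It would also be useful to find the correct exponents for linear and semidefinite programs in Theorem~\ref{thm:conic}.

\end{document}
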